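# Exact Power Spectra From Open Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spectrum of density perturbations from single-bubble inflation is obtained in closed form for a family of regular Coleman–De Luccia bubbles, with no thin wall, weak gravity, or slow roll approximation. The family allows any red tilt and an arbitrarily high false vacuum. We also determine which continuous spectra can occur for a given potential inside the bubble: to arbitrary accuracy, some barrier produces every spectrum between the known upper and lower envelopes. Both results follow from solving the Einstein equations for the bubble when its fluctuation operator is prescribed.

## 1. INTRODUCTION

The sign of the spatial curvature of the universe is still unknown. A recent analysis of microwave background and galaxy data gives $1-\Omega_0=(3.0\pm1.1)\times10^{-3}$ [1]. Negative curvature is expected if the last epoch of inflation took place inside a bubble nucleated in a false vacuum [2]. The perturbations on the largest scales then depend on how the bubble formed.

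The forward light cone of the nucleation center encloses an open universe, region I, with

$$ds^2=a^2(\eta)\,[-d\eta^2+d\xi^2+\sinh^2\xi\,d\Omega^2_{(2)}].$$

The wall lies in region II, with

$$ds^2=b^2(u)\,[du^2-d\tau^2+\cosh^2\tau\,d\Omega^2_{(2)}].$$

The light cone is at $\eta,u\to-\infty$, where we take $a\simeq\ell e^\eta$ and $b\simeq\ell e^u$ with the same $\ell$. The inflaton $\phi$ vanishes on the cone and increases in region I. In region II it decreases monotonically across the barrier to a value $\phi_1$ at $u\to+\infty$. The bubble is regular if $b\propto e^{-|u|}$ and $d\phi/du\propto e^{-2|u|}$ at both ends, which are the poles of the instanton.

Bucher, Goldhaber and Turok [3] found the spectrum

$$P_\chi(\zeta)\propto\frac{\coth\pi\zeta}{\zeta(\zeta^2+1)},\tag{1}$$

where $\zeta$ is the wave number in curvature units. They took a de Sitter background, a bubble of negligible size, and a mass squared that jumps from $2H^2$ to zero on the cone. Later work reduced the general problem, gravity included, to one-dimensional scattering [5,6]. In that treatment $\coth\pi\zeta$ is replaced by a function lying between $\tanh(\pi\zeta/2)$ and $\coth(\pi\zeta/2)$. For regular bubbles this function has been evaluated numerically, or for thin walls or weak gravity.

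Here we prescribe the scattering potential and solve the nonlinear Einstein equations for the bubble. This gives an exact spectrum, eqns. (19) and (20), and shows which functions can replace $\coth\pi\zeta$. We work to linear order in the perturbations and set $4\pi G=1$.

## 2. DENSITY PERTURBATIONS

We first collect the known results that we need. A prime denotes $d/d\eta$ in region I and $d/du$ in region II. Let $y$ stand for $1/a$ or $1/b$, and put

$$v=|\phi'|,\qquad \psi=1/v,\qquad \mathcal H=-y'/y .$$

The background Einstein equations are

$$y''=(1+v^2)\,y,\qquad V=\pm\tfrac12\left[3y'^2-(3+v^2)y^2\right],\tag{2}$$

with the upper sign in region I. They imply the inflaton equation because $v\neq0$.

Let $\Phi$ be the gauge invariant gravitational potential. The variable $q=\Phi/(yv)$ obeys in both regions [5,6]

$$-q''+Uq=\zeta^2q,\qquad U=v^2+\frac{\psi''}{\psi}-4 .\tag{3}$$

Bound states in region II are the supercurvature modes. For each $\zeta>0$ there are two scattering states, which behave as $e^{i\zeta u}+Re^{-i\zeta u}$ and $Te^{-i\zeta u}$ for $u\to-\infty$, with $|R|^2+|T|^2=1$. Relative to unit normalized hyperbolic harmonics, each has squared normalization $[4\zeta(\zeta^2+4)\sinh\pi\zeta]^{-1}$ in the Euclidean vacuum [5].

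The positive frequency $s$-wave is proportional to

$$\frac{e^{\pi\zeta/2}e^{-i\zeta\tau}-e^{-\pi\zeta/2}e^{i\zeta\tau}}{\cosh\tau}.$$

On the cone only the terms depending on $u+\tau$ survive, and they match the terms depending on $\eta+\xi$ in region I. As in ref. [3], this matching does not require $V$ to be analytic. Let $g_\zeta$ be the region I solution of (3) that tends to $e^{i\zeta\eta}$ on the cone. Up to phases, the two states become

$$e^{-\pi\zeta/2}g_\zeta+e^{\pi\zeta/2}R\,\bar g_\zeta,\qquad e^{\pi\zeta/2}T\,\bar g_\zeta .$$

We use the variable and the conventions of ref. [3]:

$$\chi=\Phi+\frac23\,\frac{\Phi+\Phi'/\mathcal H}{1+w},\qquad 1+w=\frac{2v^2}{3(\mathcal H^2-1)},\tag{4}$$

$$\langle\chi(\xi)\chi(0)\rangle=\int_0^\infty d\zeta\,\zeta\,\frac{\sin\zeta\xi}{\sinh\xi}\,P_\chi(\zeta).$$

Let $\chi_\zeta$ be the value of $\chi$ late in inflation for $q=g_\zeta$. It is nonzero because $g_\zeta$ and $\bar g_\zeta$ are independent. Summing over the two states gives

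$$P_\chi=\frac{|\chi_\zeta|^2}{4\pi^2\zeta(\zeta^2+4)}\,\frac{\cosh\pi\zeta+Y(\zeta)}{\sinh\pi\zeta},\qquad Y={\rm Re}\left[R\,\frac{\bar\chi_\zeta}{\chi_\zeta}\right].\tag{5}$$

The barrier enters only through $R$. The envelopes mentioned above correspond to $Y=\mp1$.

As a check, take a linear potential in de Sitter space. With $x=e^{2\eta}$ one has $v\propto x(3-x)/(1-x)$. Dropping $v^2$ in (3) gives $U=24x/(3-x)^2$ and

$$g_\zeta=\frac{e^{i\zeta\eta}}{1+i\zeta}\left(i\zeta+\frac{3+x}{3-x}\right).$$

Thus $\chi_\zeta\propto(2+i\zeta)/(1+i\zeta)$, and for $R=0$ eqn. (5) reduces to (1).

## 3. CONSTRUCTION OF THE BUBBLE

When $U$ is given, its definition in (3) becomes a nonlinear equation for the background,

$$\mathcal L\psi=\frac1\psi,\qquad \mathcal L=-\partial^2+U+4 .\tag{6}$$

The right-hand side is the gravitational backreaction. It decreases with $\psi$, which allows us to control the equation without expanding in it.

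We use the theorem of lower and upper solutions [8]. If $0<\psi_<\le\psi_>$ satisfy $\mathcal L\psi_<\le1/\psi_<$ and $\mathcal L\psi_>\ge1/\psi_>$ on a compact interval, then (6) has a solution between them. The same holds on an open interval. Indeed, the bounds on $\psi$ give local bounds on $\psi''$ and $\psi'$, so solutions on growing subintervals have a convergent subsequence.

Fix a $C^2$ potential for $\phi\ge0$ with $V(0)>0$ and $V_{,\phi}(0)<0$. In region II, call a continuous function $U$ *admissible* if:

1. The function $e^{2|u|}U$ has finite limits $U_\pm$ at $u\to\pm\infty$.
2. The left limit is $U_-=\tfrac13\ell^2\left[V_{,\phi\phi}(0)-\tfrac43V(0)\right]$.
3. The operator $-\partial^2+U$ has no eigenvalue $\le-4$.

We seek a solution with $\psi\simeq c_\pm e^{\pm2u}$ at $u\to\pm\infty$, where

$$c_-=\frac{4}{\ell^2|V_{,\phi}(0)|}$$

and $c_+>0$ is arbitrary.

**The wall profile.** Let $h_\pm$ solve $\mathcal Lh_\pm=0$ and decay at $\mp\infty$. By condition 3 they have no zeros and grow at the opposite end, where we normalize them to $e^{\pm2u}$. Hence $e^{\mp2u}h_\pm$ lies between two positive constants on the whole line. The Green function of $\mathcal L$ is therefore positive and bounded by a constant times $e^{-2|u-u'|}$. Take

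$$\psi_<=c_-h_-+c_+h_+,\qquad \psi_>=\psi_<+\mathcal L^{-1}(1/\psi_<).\tag{7}$$

Then $\mathcal L\psi_<=0$ and $\mathcal L\psi_>=1/\psi_<\ge1/\psi_>$, so a solution lies between them. It has the required asymptotics because $\psi_>-\psi_<$ is bounded.

The solution is unique. For two solutions $\psi_1,\psi_2$, the ratio $r=(\psi_1-\psi_2)/\psi_<$ vanishes at both ends and obeys

$$(\psi_<^2r')'=\frac{\psi_<^2}{\psi_1\psi_2}\,r .$$

It can have neither a positive maximum nor a negative minimum, so $r=0$.

**The geometry.** Put $y_\pm=\tfrac12e^{\mp u}(y\pm y')$, so that $y=y_-e^{-u}+y_+e^u$. Eqn. (2) becomes

$$y_\pm'=\pm\tfrac12v^2e^{\mp u}y,\qquad V=6y_+y_-+\tfrac12v^2y^2 .\tag{8}$$

This linear system has integrable coefficients, since $v^2=O(e^{-4|u|})$. We may therefore impose $y_-=1/\ell$ and $y_+=\ell V(0)/6$ at $-\infty$, and $y_\pm$ have limits at $+\infty$.

As long as $y>0$, the function $y_+$ increases, and so $(e^uy)'=2y_+e^{2u}>0$. Thus $y$ never vanishes and $y_+(\infty)>0$. The instanton closes regularly at the second pole.

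**The potential.** Since $\phi$ is monotonic, (8) defines $V(\phi)$ on $[\phi_1,0]$. With $\mu=\psi'/\psi$, differentiating (2) gives

$$V_{,\phi}=y^2v\,(\mu-2\mathcal H),\qquad V_{,\phi\phi}=\mp y^2\left[2(\mu^2-4)+2(1-\mathcal H^2)-U-v^2\right].\tag{9}$$

To take the limit $u\to-\infty$, we integrate the identity

$$\left[e^{-2u}(\psi'+2\psi)\right]'=e^{-2u}(U-v^2)\psi .\tag{10}$$

The result is $\mu=-2-\tfrac12U_-e^{2u}+o(e^{2u})$. Therefore

$$V_{,\phi}\to-\frac4{\ell^2c_-},\qquad V_{,\phi\phi}\to\frac{3U_-}{\ell^2}+\frac43V(0),\tag{11}$$

and the barrier joins the interior potential with two continuous derivatives.

The same calculation at the other pole gives a finite $V_{,\phi\phi}(\phi_1)$ and $V_{,\phi}(\phi_1)>0$. We can thus continue $V$ below $\phi_1$ to a local minimum, the false vacuum, whose height is as close to $V(\phi_1)$ as we like.

Conversely, take any regular monotonic bubble of a $C^2$ potential. Expanding the field equation about the poles gives conditions 1 and 2. Condition 3 follows from $\mathcal L=(\partial+\mu)(-\partial+\mu)+v^2$. We have proved the following.

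*For a fixed interior, the regular monotonic bubbles of $C^2$ potentials are in one-to-one correspondence with pairs $(U,c_+)$, where $U$ is admissible and $c_+>0$. The scalar spectrum does not depend on $c_+$.*

**The height of the false vacuum.** We also want the false vacuum to lie above $V(0)$. By (8),

$$V(\phi_1)-V(0)=3\int v^2\left(y_-^2e^{-2u}-y_+^2e^{2u}\right)du .$$

Define $I_n=\int v^2e^{nu}du$. Consider a sequence of bubbles with the same interior for which

$$I_2I_{-2}\to0,\qquad I_2/I_{-2}\to0 .\tag{12}$$

Then $I_2\to0$, and $I_0\to0$ by the Schwarz inequality. Since $y_-\le1/\ell$, Gronwall's inequality applied to (8) gives $y_+=O(1+I_{-2})$. The equation for $y_-$ then gives $y_-\to1/\ell$ uniformly. Hence

$$V(\phi_1)-V(0)=\frac{3I_{-2}}{\ell^2}\,[1+o(1)]>0 .\tag{13}$$

For fixed $U$ and $c_+\ge1$, eqn. (7) places $\psi$ between fixed multiples of $e^{-2u}+c_+e^{2u}$. Thus $I_{\pm2}$ is of order $c_+^{-1\mp1/2}$, and (12) holds as $c_+\to\infty$. *Every admissible $U$ is therefore realized by the decay of a false vacuum lying above $V(0)$.*

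If $U\ge0$ and $V(\phi_1)>0$, the barrier has a single maximum. To see this, note that $y_-$ decreases to a positive limit, so $1-\mathcal H^2=4y_+y_-/y^2>0$. At any zero of $\mu-2\mathcal H$, eqns. (2) and (3) give

$$(\mu-2\mathcal H)'=U+v^2+6(1-\mathcal H^2)>0 .$$

By (9), $V_{,\phi}$ changes sign exactly once.

## 4. THE SPECTRUM IN CLOSED FORM

We now choose a soluble $U$ in each region. Let $\nu>1$, $\alpha=\sqrt{\nu(\nu-1)}$ and $\epsilon=1-1/\nu$. In region I, with $\eta<0$, take

$$U=\frac{4\alpha^2}{\sinh^22\eta}.\tag{14}$$

One solution of (6) is $\psi_0=\sinh(2|\eta|)/2\alpha$.

There are also solutions that roll more slowly. Let $\mathcal Lh=0$ with $h\simeq|\eta|^\nu$ as $\eta\to0$. This function is positive and convex, and it grows as $e^{-2\eta}$ toward the cone. For $c\ge0$ set

$$\psi_<=(\psi_0^2+c^2h^2)^{1/2},\qquad \psi_>=\psi_0+ch .$$

Then $\mathcal L\psi_>=1/\psi_0\ge1/\psi_>$, and the Schwarz inequality gives

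$$\psi_<\psi_<''\ge\psi_0\psi_0''+c^2hh''=(U+4)\psi_<^2-1 .$$

So a solution $\psi$ lies between them. The difference $d=\psi-\psi_0$ satisfies $0\le d\le ch$ and

$$d''=\left(U+4+\frac1{\psi\psi_0}\right)d=O(|\eta|^{\nu-2}).$$

Hence $d'\to0$, and $v^2-\alpha^2/\eta^2$ is integrable with weight $|\eta|$ near zero. Eqn. (2) then has a solution $y$ such that, as $\eta\to0$,

$$y\simeq H|\eta|^\nu,\qquad \mathcal H\simeq\frac\nu{|\eta|},\qquad v\simeq\frac\alpha{|\eta|},\qquad \frac{v'}{v}\simeq\frac1{|\eta|}.\tag{15}$$

The constant $H$ sets the energy scale.

This $y$ is positive and decreasing. The quantity $y'^2-y^2$ has derivative $2v^2yy'<0$ and vanishes at $\eta=0$, so $V(0)>0$. The calculation leading to (11) shows that $V$ is $C^2$, with $V_{,\phi}(0)<0$ and $V_{,\phi\phi}(0)=\frac43V(0)$. Condition 2 therefore reads $U_-=0$.

Comparing $y$ with $\sinh|\eta|$ gives $\mathcal H\ge\coth|\eta|$, and so for $c>0$

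$$1+w\le\frac{2\sinh^2\eta}{3c^2h^2}.$$

At fixed $\nu$, a large $c$ makes $1+w$ as small as desired up to any given $\eta<0$.

With $z=e^{4\eta}$, the mode function is

$$g_\zeta=e^{i\zeta\eta}(1-z)^{1-\nu}\,{}_2F_1\!\left(1-\nu,\;1-\nu+\tfrac{i\zeta}2;\;1+\tfrac{i\zeta}2;\;z\right).$$

Gauss's formula gives $g_\zeta\simeq F|\eta|^{1-\nu}$ as $\eta\to0$, where

$$F=4^{1-\nu}\,\frac{\Gamma(2\nu-1)\,\Gamma(1+i\zeta/2)}{\Gamma(\nu)\,\Gamma(\nu+i\zeta/2)} .$$

By (15), $\Phi\to\alpha HF$ and $\Phi'/\mathcal H\to0$. Eqn. (4) and the duplication formula then give the superhorizon limit

$$\chi_\zeta=\frac{(2\nu-1)HF}{\sqrt\epsilon}=\frac{2H\,\Gamma(\nu+\frac12)}{\sqrt{\pi\epsilon}}\,\frac{\Gamma(1+i\zeta/2)}{\Gamma(\nu+i\zeta/2)} .\tag{16}$$

As usual, inflation is to be ended by modifying $V$ after the modes of interest have frozen.

In region II take

$$U=B\,{\rm sech}^2k(u-u_0),\qquad B=k^2(\tfrac14-\gamma^2)\ge0,\qquad k>1,\tag{17}$$

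where $\gamma$ may be imaginary. This $U$ is admissible and has no bound states. Its reflection amplitude is [9]

$$R=-\frac{\cos\pi\gamma}{\pi}\,e^{2i\zeta u_0}\,\frac{\Gamma(1+i\zeta/k)}{\Gamma(1-i\zeta/k)}\,\Gamma\!\left(\tfrac12+\gamma-\tfrac{i\zeta}k\right)\Gamma\!\left(\tfrac12-\gamma-\tfrac{i\zeta}k\right).\tag{18}$$

Section 3 supplies the bubble, and (5) gives the result.

*For all $\nu>1$, $B\ge0$, $k>1$ and real $u_0$, there are $C^2$ potentials with a single barrier and a false vacuum above $V(0)$ that have a regular bubble with no supercurvature modes and with the exact spectrum*

$$\boxed{\;P_\chi(\zeta)=\frac{H^2\,\Gamma(\nu+\frac12)^2}{\pi^3\epsilon\;\zeta(\zeta^2+4)}\left|\frac{\Gamma(1+i\zeta/2)}{\Gamma(\nu+i\zeta/2)}\right|^2\frac{\cosh\pi\zeta+Y(\zeta)}{\sinh\pi\zeta}\;}\tag{19}$$

*where, with $R$ given by (18),*

$$Y(\zeta)={\rm Re}\left[R\;\frac{\Gamma(1-i\zeta/2)\,\Gamma(\nu+i\zeta/2)}{\Gamma(1+i\zeta/2)\,\Gamma(\nu-i\zeta/2)}\right].\tag{20}$$

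At large $\zeta$ the spectral index is $n_s=3-2\nu$. For $B>0$ the function $Y$ is smooth and even with $Y(0)=-1$, so $P_\chi$ is finite at $\zeta=0$.

For $B=0$ the last factor in (19) is exactly $\coth\pi\zeta$, now for a self-gravitating bubble of finite size. As $\nu\to1$ the shape then differs from (1) only in having $\zeta^2+4$ for $\zeta^2+1$. This is because our interior potential is not linear near $\phi=0$.

The family includes arbitrarily high false vacua. To show this, fix the interior and $k$, put $s=u-u_0$, and take the even solution of (6) with $\psi=1$ at $s=0$. It obeys $(U+3)\psi\le\psi''\le(B+4)\psi$, so

$$\cosh\sqrt3\,s\le\psi\le\cosh\sqrt{B+4}\,s .$$

At large $|s|$ we have $\psi\simeq Ce^{2|s|}$, and (10) gives $4C\ge\int_0^\infty e^{-2s}U\,ds\propto B$. Matching $c_-$ fixes $e^{-2u_0}=C/c_-$.

Now $I_{\pm2}=e^{\pm2u_0}J$, where $J=\int\psi^{-2}\cosh2s\,ds$. As $B\to\infty$, $\psi\to\infty$ for $s\ne0$, so $J\to0$ by dominated convergence. On the other hand $J\ge2/\sqrt{B+4}$. Thus (12) holds with $I_{-2}\to\infty$, and (13) gives $V(\phi_1)/V(0)\to\infty$.

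**An elementary example.** In one subfamily the background is also explicit. For $c=0$ the interior has $\phi=\alpha\ln\coth|\eta|$ and $y=H\sinh^\nu|\eta|\cosh^{1-\nu}\eta$, so that

$$V=\tfrac12H^2\left[\nu(2\nu+1)\,e^{-2\sqrt\epsilon\,\phi}+(\nu-1)(3-2\nu)\,e^{-2\phi/\sqrt\epsilon}\right],\qquad\phi\ge0 .\tag{21}$$

Put $\rho=e^{2u_0}$ and $A=2\alpha\rho$, and choose $k=2$, $B=A^2$. Then $v=A\,{\rm sech}\,2(u-u_0)$ solves (6) with the correct $c_-=1/4\alpha$.

The variable $\theta=-2\phi/A$ runs from $0$ to $\pi$ and obeys $\theta'=2\sin\theta$. Substituting $y=f(\theta)/\sqrt{\sin\theta}$ turns (2) into $f_{,\theta\theta}=-\gamma^2f$. With the initial data of Section 3 we find

$$f=\frac H{\sqrt{2\rho}}\left[\cos\gamma\theta+\frac{(2\nu-1)\rho}{2\gamma}\sin\gamma\theta\right],$$

$$V=\tfrac12\left[(3+A^2)f^2-12f_{,\theta}^2\right]\sin\theta+6ff_{,\theta}\cos\theta .\tag{22}$$

At $\phi=0$ both (21) and (22) give $V=\frac32(2\nu-1)H^2$, $V_{,\phi}=-4\alpha H^2$ and $V_{,\phi\phi}=\frac43V$. The last relation also holds at $\theta=\pi$. In our units it is the condition $m^2=2H^2$ of ref. [3], with the local expansion rate.

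For $A<1$, write $\tan\beta=(2\nu-1)\rho/2\gamma$. Then $V(\phi_1)-V(0)\propto\cos\pi\gamma\,\sin(\pi\gamma-2\beta)$, which is positive exactly when $(2\nu-1)\rho<2\gamma\tan(\pi\gamma/2)$.

Gravitational waves obey (3) with $U$ replaced by $v^2$. For even parity the metric amplitude is $(aq)'/a^2$, with squared normalization $2/[\zeta(\zeta^2+1)\sinh\pi\zeta]$ [5,7]. In this example $U=v^2$ in both regions, and $(ag_\zeta)'/a^2\to\sqrt\epsilon\,\chi_\zeta$. The even parity tensor spectrum is therefore exact as well:

$$P_T(\zeta)=8\epsilon\,\frac{\zeta^2+4}{\zeta^2+1}\,P_\chi(\zeta).\tag{23}$$

## 5. THE ALLOWED SPECTRA

We return to an arbitrary fixed interior as in Section 3, so that $\chi_\zeta$ is a given continuous function without zeros. For every barrier, $Y$ is continuous, satisfies $|Y|\le1$, and vanishes as $\zeta\to\infty$. We shall show that any function $Y_*$ with these properties can be approximated. Fix $\zeta_1>0$ and $\delta>0$.

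First choose a smooth function $R_*$ of compact support that vanishes near $\zeta=0$, has $|R_*|<1$ and $R_*(-\zeta)=\bar R_*(\zeta)$, and satisfies

$$\left|R_*-Y_*\,\chi_\zeta/\bar\chi_\zeta\right|<\delta/2\qquad(\zeta\ge\zeta_1).$$

Any such $R_*$ is the reflection amplitude of a real potential $U_*$ with no bound states and with $\int(1+u^2)|U_*|\,du<\infty$. This is a special case of the characterization of scattering data by Deift and Trubowitz [10]. Their conditions hold because the analytic, zero-free $T$ with $|T|^2=1-|R_*|^2$ is smooth, bounded away from zero, and equal to $1+O(1/\zeta)$, so that both reflection amplitudes are smooth with compact support.

The potential $U_*$ need not be admissible, and we must correct its tails without creating a bound state. Since it has none, it has a positive zero-energy solution, which is asymptotically constant or linear at each end. The logarithmic derivative $W$ of that solution is $O(1/|u|)$, and $U_*=W'+W^2$. Hence $W\in L^2$ and $W'\in L^1$.

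Cut $W$ off outside $|u|<n$ and smooth it. Add $\frac12U_-e^{2u}\,\vartheta(u+n)$, where $\vartheta$ is a smooth step equal to one on the far left and zero on the far right. This gives functions $W_n$ with $W_n\to W$ in $L^2$ and $W_n'\to W'$ in $L^1$. The potentials $U_n=W_n'+W_n^2$ converge to $U_*$ in $L^1$ and satisfy conditions 1 and 2. They have no bound states, because

$$-\partial^2+U_n=(\partial+W_n)(-\partial+W_n)\ge0 .$$

Finally, the coefficients of $e^{\pm i\zeta u}$ in a solution of (3) obey a linear system whose matrix has norm $|U|/\zeta$. By Gronwall's inequality, the transfer matrices of $U_n$ and $U_*$ differ by at most

$$\zeta^{-1}\,\|U_n-U_*\|_1\,\exp\left[(\|U_n\|_1+\|U_*\|_1)/\zeta\right].$$

The reflection amplitude is a ratio of two entries, and its denominator has modulus $1/|T|\ge1$. So $R_n\to R_*$ uniformly for $\zeta\ge\zeta_1$. Applying Section 3 to $U_n$, with first $n$ and then $c_+$ large, proves the following.

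*For any such interior and any $Y_*$, $\zeta_1$ and $\delta$, there is a $C^2$ barrier with a false vacuum above $V(0)$ that has a regular bubble with no supercurvature modes and with $|Y-Y_*|<\delta$ for all $\zeta\ge\zeta_1$.*

By (5), the range $\zeta<\zeta_1$ contributes only $O(\zeta_1)$ to the correlation function, uniformly in the barrier. Thus the Einstein equations and regularity imply no bound on the correlation function, at one separation or at several jointly, beyond what follows from the two envelopes.

Eqn. (1) was extended to other false vacuum masses and to finite bubbles on a fixed de Sitter background by Bucher and Turok, by Yamamoto, Sasaki and Tanaka, and by Cohn [4]. Eqns. (3) and (5), with the envelopes they imply, are due to Garriga, Montes, Sasaki and Tanaka [5]; see also Gratton and Turok [6]. Those authors do not determine which functions between the envelopes occur. Particular models have been studied numerically [7,11], and a piecewise linear barrier has been solved on a fixed de Sitter background [12].

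Ref. [5] also reconstructs barriers from a given wall profile, and it treats soluble interiors and a soluble singular instanton. We claim no novelty for the interior (21) or its modes taken alone. Exact instantons have been built from a given scale factor or tunneling potential [13]. Our construction starts from the fluctuation operator, which is what gives control of the spectrum. The analogous inverse problem, and the existence of different backgrounds with the same spectrum, are familiar in flat inflation [14]. Singular equations of the type (6) have been studied on bounded domains [15]. To our knowledge, (19) is the first closed form spectrum for a regular self-gravitating bubble of finite wall thickness, and the results stated in Sections 3 and 5 are new.

Our potentials are $C^2$ but in general not analytic at $\phi=0$, and the barriers of this section may have several maxima. We have not shown that each bubble is the instanton of least action for its potential. We have computed the tensor spectrum only for the elementary example, where it is too large at the observed tilt. A comparison of the slower solutions with data would require their tensor spectra as well.
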